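\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calX}{\mathcal{X}}

\title{\textbf{The inversion number of a sparsely reversed tournament: The optimal trade-off beyond the path}}
\author{Claude}
\date{Autonomous unpublished manuscript}

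\begin{document}

\maketitle

\begin{abstract}
To invert a set of vertices of a tournament is to reverse every arc inside it. The inversion number $\inv(T)$ is the least number of inversions that make $T$ transitive. Mao proved that reversing the Hamiltonian path of the transitive tournament of order $n$ gives inversion number $\lfloor(n-1)/2\rfloor$. We show that replacing the path by a suitable graph of bounded degree raises the constant $1/2$ to any constant below $1$, and we determine how many arcs are needed. For fixed $\eps>0$ and all $1\le r\le n-n^{1/2+\eps}$, the least number of arcs of the transitive tournament whose reversal gives inversion number $r$ is $\Theta\bigl(n\ln\frac{n}{n-r}\bigr)$. Moreover, $O(n\ln n\ln\ln n)$ reversed arcs suffice for inversion number $n-O(\sqrt{n\ln n})$, the bound known for uniformly random tournaments. The construction is probabilistic and can start from any tournament.\\[0.2cm]
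\textbf{2020 Mathematics Subject Classification.} 05C20; 05C35; 05D40.\\[0.2cm]
\textbf{Keywords.} Tournament; Inversion number; Feedback arc set; Sparse random matrix; Finite fields.
\end{abstract}

\section{Introduction}

We consider tournaments on $[n]=\{1,\ldots,n\}$, and $TT_n$ denotes the transitive one in which $i\to j$ whenever $i<j$. For a tournament $T$ and a graph $G$ on the same vertices, $T+G$ is obtained from $T$ by reversing the arcs that lie on edges of $G$. We use $\one_P\in\{0,1\}$ for the truth value of a statement $P$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\emph{Inverting} a set $X\subseteq V(T)$ means reversing all arcs of the subtournament induced by $X$. The \emph{inversion number} $\inv(T)$ is the least number of inversions that turn $T$ into a transitive tournament. Reversing one arc is an inversion, so $\inv(TT_n+G)\le |E(G)|$.

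The parameter was introduced by Belkhechine, Bouaziz, Boudabbous, and Pouzet \cite{BBBP}, and Bang-Jensen, da Silva, and Havet \cite{BDH} compared it with the minimum size of a feedback arc set. Pouzet, Si Kaddour, and Thatte \cite{PST} showed that reversing $\lfloor n/3\rfloor$ arcs of $TT_n$ can give inversion number $\lfloor n/3\rfloor$. Alon, Powierski, Savery, Scott, and Wilmer \cite{APSSW} and, independently, Aubian, Havet, H\"orsch, Klingelhoefer, Nisse, Rambaud, and Vermande \cite{Aubian} proved that a uniformly random tournament has inversion number $n-O(\sqrt{n\ln n})$. Such a tournament differs from every transitive tournament in $(1/4-o(1))n^2$ arcs \cite{EM}. One cannot simply add up the inversion numbers of small pieces to obtain sparse examples: Behague and Cromwell \cite{BC} and Williams \cite{Williams} recently showed that a dijoin can lose almost half of the sum.

The best sparse example that we have found in the literature is $Q_n=TT_n+P_n$, where $P_n$ is the path with edges $12,23,\ldots,(n-1)n$. Its inversion number was conjectured by Belkhechine, Bouaziz, Boudabbous, and Pouzet and determined by Mao.

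\begin{theorem}[Mao \cite{Mao}]\label{thm:mao}
For all $n\ge1$, $\inv(Q_n)=\lfloor(n-1)/2\rfloor$. This value is attained by reversing the single arcs $23,45,67,\ldots$.
\end{theorem}

To see how far a sparse reversal can go, define
\[
 \rev(n,r)=\min\{|E(G)|:\inv(TT_n+G)\ge r\}.
\]
One arc changes the inversion number by at most $1$, so a minimizing graph gives inversion number exactly $r$. Thus $\rev(n,r)$ is the smallest size of a feedback arc set in a tournament of order $n$ and inversion number $r$. Appending sinks to $Q_{2r+1}$ and using Theorem~\ref{thm:mao}, we get
\begin{equation}\label{eq:half}
 \rev(n,r)=r\qquad\text{for } r<n/2 .
\end{equation}
Our main result covers inversion numbers up to $n-o(n)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $0<\eps<1/2$, $n$ is sufficiently large in terms of $\eps$, and $r$ is an integer with $1\le r\le n-n^{1/2+\eps}$, then
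\[
 \frac1{24}\,n\ln\frac{n}{n-r}\ \le\ \rev(n,r)\ \le\ \frac C\eps\,n\ln\frac{n}{n-r}.
\]
Moreover, $\rev(n,r)\le Cn\ln n\ln\ln n$ for all large $n$ and all $r\le n-C\sqrt{n\ln n}$.
\end{theorem}

In particular, the reversed graph may be taken to have bounded degree, like the path.

\begin{corollary}\label{cor:degree}
For $0<\eta<1/2$ and all sufficiently large $n$, there is a graph $G$ with $O(n\ln(1/\eta))$ edges and maximum degree $O(\eta^{-1}\ln(1/\eta))$ such that $\inv(TT_n+G)\ge(1-\eta)n$. Every graph satisfying this inequality has at least $\frac1{24}n\ln(1/\eta)$ edges.
\end{corollary}

Several ideas in the proof come from earlier work. The union bound over final orders and diagonals is that of \cite{APSSW,Aubian}, and following the corank along nested principal submatrices is the method of \cite{Aubian}. Separating kernel vectors of small support from the others is standard for random matrices; see \cite{RV}. The average degree $\ln(1/\eta)$, with edges distributed evenly over the scales of degrees, has a close analogue in the erasure codes of Luby, Mitzenmacher, Shokrollahi, and Spielman \cite{LMSS}. The additional difficulty here is that one sparse graph must work for all $n!$ final orders at once.

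\section{The upper bound}

In this section we bound the inversion number from above in terms of the number of reversed arcs.

\begin{theorem}\label{thm:upper}
If $G$ is a graph on $[n]$ with $m$ edges, then $\inv(TT_n+G)\le n\bigl(1-e^{-24m/n}\bigr)$.
\end{theorem}

Throughout the paper, linear algebra is over $\FF_2$. Let $\sigma$ be a linear order of the vertices of a tournament $T$. A \emph{decycling matrix} of $T$ with order $\sigma$ is a matrix $M$ with arbitrary diagonal and with
\begin{equation}\label{eq:matrix}
 M_{uv}=\one_{\{u\to v\}}+\one_{\{u<_\sigma v\}}\qquad(u\ne v).
\end{equation}
It is symmetric, and its off-diagonal entries record the arcs that point backwards in $\sigma$. Let $\tmr(T)$ be the least rank of a decycling matrix, over all orders and diagonals. Behague, Johnston, Morrison, and Ogden \cite[Corollary~3.2]{BJMO} proved that
\begin{equation}\label{eq:tmr}
 \tmr(T)\le\inv(T)\le\tmr(T)+1 .
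\end{equation}
We also use two standard observations. Inverting $N^+(v)\cup\{v\}$ makes $v$ a sink, so $\inv(T)\le n-1$ by induction. Inverting $N^+(v)$ as well restores $T-v$, so
\begin{equation}\label{eq:delete}
 \inv(T-X)\le\inv(T)\le\inv(T-X)+2|X|\qquad\text{for all }X\subseteq V(T).
\end{equation}

For a pair $B=\{a,b\}$ of vertices, let $\overline B$ consist of $a$, $b$, and all other vertices $v$ for which exactly one of $a\to v$ and $b\to v$ holds.

\begin{lemma}\label{lem:pairs}
If a tournament $T$ of order $n$ has pairs $B_1,\ldots,B_h$ such that $\overline{B_1},\ldots,\overline{B_h}$ are pairwise disjoint, then $\inv(T)\le n-h+1$.
\end{lemma}

\begin{proof}
Choose $\sigma$ so that each $\overline{B_i}$ is an interval whose two ends form $B_i$. Let $B_i=\{a,b\}$ and $v\notin B_i$. Then $v$ lies between $a$ and $b$ in $\sigma$ if and only if exactly one of $a\to v$ and $b\to v$ holds. By \eqref{eq:matrix}, $M_{av}=M_{bv}$. Setting $M_{aa}=M_{bb}=M_{ab}$ makes rows $a$ and $b$ equal. We obtain a decycling matrix with $h$ disjoint pairs of equal rows, and \eqref{eq:tmr} gives the result.
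\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $T=TT_n+G$, $k=n-\inv(T)\ge1$, and $L=\ln(n/k)$. We must show that $m\ge nL/24$. If $L\le6$, then $m\ge\inv(T)=n(1-e^{-L})\ge nL/7$ by concavity. Assume that $L>6$.

Let $N=\lfloor n/2\rfloor\ge n/3$ and $B_i=\{2i-1,2i\}$ for $i\in[N]$. Let $c_v$ be the number of sets $\overline{B_i}$ containing $v$. Every vertex of $\overline{B_i}\setminus B_i$ has a $G$-neighbour in $B_i$, so $c_v\le\deg_G(v)+1$.

For $I\subseteq[N]$, let $X$ be the set of vertices lying in at least two of the sets $\overline{B_i}$ with $i\in I$. At least $|I|-|X|$ of the corresponding pairs avoid $X$, and they satisfy the hypothesis of Lemma~\ref{lem:pairs} in $T-X$. By \eqref{eq:delete},
\[
 n-k\le(n-|X|)-(|I|-|X|)+1+2|X|,
\]
that is, $|I|\le k+1+2|X|$. Now put each index into $I$ independently with probability $p$. Taking expectations gives
\begin{equation}\label{eq:sample}
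 pN\le k+1+2\sum_{v:\,c_v\ge2}f_{c_v}(p),
 \qquad f_c(p)=1-(1-p)^c-cp(1-p)^{c-1}.
\end{equation}
For $c\ge2$ we have $f_c'(p)=c(c-1)p(1-p)^{c-2}$, and integration by parts yields $\int_0^1f_c(p)p^{-2}\,dp=c-1$.

Set $p_0=(k+1)/N\le6e^{-L}<1$. Divide \eqref{eq:sample} by $p^2$ and integrate from $p_0$ to $1$. We obtain
\[
 N\ln(1/p_0)\le\frac{k+1}{p_0}+2\sum_v\deg_G(v)=N+4m .
\]
Hence $4m\ge N(L-\ln6-1)\ge(n/3)(L/2)$, as required.
\end{proof}

\section{The lower bound}

We prove the lower bound on the inversion number for an arbitrary starting tournament.

\begin{theorem}\label{thm:lower}
There are absolute constants $C_0$ and $C'$ such that the following holds for all sufficiently large $n$. Let $T_0$ be a tournament on $[n]$, and let $k$ be a real number with $C_0\sqrt{n\ln n}\le k\le n/4$. Then there is a graph $G$ with
\[
 \inv(T_0+G)>n-k\qquad\text{and}\qquad |E(G)|\le C'n\ln n\ln\ln n .
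\]
If $k\ge n^{1/2+\eps}$ and $n$ is sufficiently large in terms of $\eps>0$, then also $|E(G)|\le(C'/\eps)\,n\ln(n/k)$.
\end{theorem}

By \eqref{eq:tmr}, it suffices to make every decycling matrix have corank less than $k$. The graph $G$ will be the symmetric difference of two independent random graphs. The first rules out large spaces of kernel vectors supported on few vertices. The second rules out the remaining large kernels.

We fix the constants
\[
 b=30,\qquad t=48b,\qquad \delta=\frac1{6(64t)^2},\qquad C_1=\frac{96}\delta,\qquad C_0=8\exp(e^2C_1/2).
\]
Until the end of the proof of Theorem~\ref{thm:lower}, $n$ is large and $k$ is as in its statement. All estimates are uniform in $k$ and in the starting tournament.

\subsection{Spread sets and a counting lemma}

We identify $\FF_2^Y$ with the space of vectors in $\FF_2^n$ supported in $Y\subseteq[n]$. For a subspace $Z\subseteq\FF_2^n$, write $Z[Y]=Z\cap\FF_2^Y$. A set $I$ of coordinates is \emph{free} for $Z$ if the restriction map $Z\to\FF_2^I$ is onto. A nonempty set is \emph{$w$-spread} for $Z$ if it is a disjoint union of free sets of size $w$. Such a set is also $w$-spread for every space containing $Z$. If $Z\subseteq\FF_2^Y$, it is contained in $Y$.

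\begin{lemma}\label{lem:greedy}
Let $a>0$ and let $w$ be a positive integer. If $\dim Z[Y]\le\dim Z-w$ whenever $|Y|<a$, then some set of size at least $a$ is $w$-spread for $Z$.
\end{lemma}

\begin{proof}
Choose disjoint free sets of size $w$ one at a time, and let $Y$ be their current union. Restriction of $Z$ to the coordinates outside $Y$ has kernel $Z[Y]$. While $|Y|<a$, this map has rank at least $w$, so there is a further free set of size $w$ outside $Y$.
\end{proof}

The next lemma is an anticoncentration estimate in the manner of Hal\'asz \cite{Halasz}.

\begin{lemma}\label{lem:count}
Let $S$ be $w$-spread for $Z$, let $s=|S|$, and let $\varphi$ be a linear functional on $Z$. Let $\calX$ be the family of sets $X\subseteq S$ such that $\sum_{v\in X}x_v=\varphi(x)$ for all $x\in Z$. Then
\begin{equation}\label{eq:gf}
 \sum_{X\in\calX}z^{|X|}\le\exp\Bigl(\frac{z^2s^2}{2w}\Bigr)\qquad\text{for }0<z\le1 .
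\end{equation}
If $w\ge b$, then at most $s^b(eb/w)^{b/2}$ ordered $b$-tuples of distinct vertices form a member of $\calX$.
\end{lemma}

\begin{proof}
Split $S$ into free sets $S_1,\ldots,S_q$ of size $w$, and let $x$ be uniformly distributed in $Z$. The indicator of $X\in\calX$ equals $\EE(-1)^{\varphi(x)+\sum_{v\in X}x_v}$. All factors $1\pm z$ are nonnegative, so H\"older's inequality gives
\[
 \sum_{X\in\calX}z^{|X|}
 =\EE\Bigl[(-1)^{\varphi(x)}\prod_{v\in S}\bigl(1+z(-1)^{x_v}\bigr)\Bigr]
 \le\prod_{j=1}^q\Bigl(\EE\prod_{v\in S_j}\bigl(1+z(-1)^{x_v}\bigr)^q\Bigr)^{1/q}.
\]
The coordinates of $x$ in a free set are independent uniform bits. Hence the right-hand side equals
\[
 \Bigl(\frac{(1+z)^q+(1-z)^q}2\Bigr)^w\le\cosh(qz)^w\le\exp(wq^2z^2/2).
\]
Since $q=s/w$, this proves \eqref{eq:gf}. For the last assertion take $z=\sqrt{bw}/s\le1$. The number of tuples is at most $b!\,z^{-b}e^{b/2}\le s^b(eb/w)^{b/2}$.
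\end{proof}

\subsection{Binary forests and kernels of small support}

Put $\kappa=k/8$, so that $\kappa\ge\sqrt n$. Choose powers of two $\lambda$ and $\rho$ with
\[
 \frac n{16t}<\lambda\le\frac n{8t},\qquad \frac\kappa{32t}<\rho\le\frac\kappa{16t}.
\]
Let $F_1,\ldots,F_t$ be disjoint forests, each consisting of $\rho$ complete binary rooted trees with $\lambda/\rho$ leaves per tree. Together they have fewer than $2\lambda t\le n/4$ nodes. We identify these nodes with distinct vertices greater than $3n/4$, and call the resulting vertex set $H$. Every node counts as an ancestor of itself.

For each $v\in[n]$ and $i\in[t]$, choose a leaf $\theta_i(v)$ of $F_i$ uniformly and independently. If $h$ is a node of $F_i$, let $A(h,v)\in\FF_2$ indicate that $h$ is an ancestor of $\theta_i(v)$. If $h\notin H$, let $A(h,v)=0$. Define $G_1$ by joining distinct vertices $u,v$ when $A(u,v)+A(v,u)=1$. Then
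\begin{equation}\label{eq:G1}
 |E(G_1)|\le tn\bigl(1+\log_2(\lambda/\rho)\bigr)=O\bigl(n\ln(n/k)\bigr).
\end{equation}
For an $n\times n$ matrix $M$, put $K_M=\{x\in\FF_2^n:(Mx)_h=0\text{ for all }h\in H\}$.

\begin{proposition}\label{prop:small}
Let $T'$ be a fixed tournament on $[n]$. With high probability, $\dim K_M[Y]<\kappa$ for every decycling matrix $M$ of $T'+G_1$ and every set $Y$ with $|Y|\le\delta n$.
\end{proposition}

\begin{proof}
\emph{Step 1: small sets occupy many leaves.} We claim that, with high probability,
\begin{equation}\label{eq:leaves}
 \sum_{i=1}^t|\theta_i(S)|\ge t|S|/2
\end{equation}
for all $S$ with $|S|\le\delta n$. Fix $S$ of size $s\ge1$ and reveal its $ts$ leaves one at a time. Each repeats an earlier leaf with conditional probability at most $s/\lambda\le16ts/n$. Thus \eqref{eq:leaves} fails with probability at most $2^{ts}(16ts/n)^{ts/2}\le(64ts/n)^{2s}$. Summing over $S$ gives at most
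\[
 \sum_{1\le s\le\delta n}\bigl(e(64t)^2s/n\bigr)^s .
\]
The $s$th term is at most $2^{-s}$ and tends to $0$ for fixed $s$, so the sum is $o(1)$.

\smallskip
\emph{Step 2: passing to a spread set.} Let $w=\lceil n^{1/3}\rceil$; then $w\log_2n\le\kappa/2$. Suppose that $M$ and $Y$ violate the conclusion. Replace $Y$ by an inclusion-minimal nonempty subset satisfying
\[
 \dim K_M[Y]\ge\kappa/2+w\log_2|Y| .
\]
By minimality, every nonempty $Y'\subseteq Y$ with $|Y'|<|Y|/2$ has $\dim K_M[Y']\le\dim K_M[Y]-w$. This also holds for $Y'=\varnothing$. By Lemma~\ref{lem:greedy}, some $S\subseteq Y$ of size $s\ge|Y|/2$ is $w$-spread for $K_M[Y]$. Since $|Y|\ge\kappa/2$, we have $\kappa/4\le s\le\delta n$.

For a given $s\ge\kappa/4$, there are at most $n^{2s}$ pairs $S\subseteq Y$ with $|S|=s$ and $|Y|\le2s$. Fix one. It is enough to show that the following event $\mathcal B$ has probability at most $n^{-3s}$: the set $S$ satisfies \eqref{eq:leaves} and is $w$-spread for $K_M[Y]$ for some decycling matrix $M$ of $T'+G_1$.

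\smallskip
\emph{Step 3: choosing $4s$ equations.} Condition on all $\theta_i(v)$ with $v\notin S$ and on the $t$ multisets $\{\theta_i(v):v\in S\}$. We may assume that these satisfy \eqref{eq:leaves}. Regard the $i$th multiset as $s$ distinct \emph{slots}, each attached to a leaf of $F_i$. The conditional distribution is generated by $t$ independent uniform bijections, one from the slots of each forest to $S$. Write $\pi(\alpha)\in S$ for the occupant of a slot $\alpha$.

Mark one slot at every occupied leaf. Process the nodes from the leaves towards the roots. Whenever at least $b$ unclaimed marked slots lie below the current node, select this node and let it claim all of them. Each child passes on fewer than $b$ unclaimed marked slots, so a selected node claims fewer than $2b$. Fewer than $b$ remain unclaimed in each of the $t\rho$ trees. As $t\rho\le\kappa/16\le s/4$, the number of selected nodes is at least
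\[
 \frac{ts/2-bs/4}{2b}\ge\frac{ts}{8b}=6s .
\]
Hence we can fix a set $U$ of exactly $4s$ selected nodes, disjoint from $Y$. For $u\in U$, let $\Gamma_u$ be the set of slots whose lowest ancestor in $U$ is $u$. These sets are disjoint, and $\Gamma_u$ contains the slots claimed by $u$. Fix $D_u\subseteq\Gamma_u$ with $|D_u|=b$. None of these choices depends on $\pi$.

Let $M$ be a decycling matrix of $T'+G_1$ with order $\sigma$. For $h\in U$ and $v\in Y$ we have $h\ne v$, and so
\[
 M_{hv}=A(h,v)+A(v,h)+\one_{\{h\to v\text{ in }T'\}}+\one_{\{h<_\sigma v\}}.
\]
The conditioning fixes $A(v,h)$, because $h\notin S$. It also fixes $A(h,v)$ when $v\notin S$.

For $u\in U$, add to row $u$ of $M$ the rows of all $h\in U$ whose lowest proper ancestor in $U$ is $u$. Restrict the sum to $Y$ and call it $y_u$. For $v\in S$, the terms $A(\cdot,v)$ in this sum add up to $1$ exactly when $v$ occupies a slot of $\Gamma_u$. Therefore
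\begin{equation}\label{eq:cell}
 y_u\cdot x=\psi_u(x)+\sum_{\alpha\in\Gamma_u}x_{\pi(\alpha)}\qquad(x\in\FF_2^Y),
\end{equation}
where the functional $\psi_u$ depends only on the conditioning and on the restriction of $\sigma$ to $Y\cup U$.

\smallskip
\emph{Step 4: counting the bijections.} Suppose that $M$ witnesses $\mathcal B$, and put
\[
 Z=\{x\in\FF_2^Y:y_u\cdot x=0\text{ for all }u\in U\}.
\]
Then $Z\supseteq K_M[Y]$, so $S$ is $w$-spread for $Z$. Since $|Y|\le2s$, the equations indexed by some $U_0\subseteq U$ of size exactly $2s$ already define $Z$.

We count the possible $\pi$ as follows. Choose the restriction of $\sigma$ to $Y\cup U$, in at most $n^{6s}$ ways, and choose $U_0$, in at most $2^{4s}$ ways. Next choose the occupants of all slots outside $\bigcup_{u\in U\setminus U_0}D_u$, in at most $s^{ts-2bs}$ ways. By \eqref{eq:cell}, these choices determine $y_u$ for $u\in U_0$, and hence $Z$. We discard them unless $S$ is $w$-spread for $Z$.

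For each of the $2s$ nodes $u\in U\setminus U_0$, the requirement $y_u\cdot x=0$ now prescribes $\sum_{\alpha\in D_u}x_{\pi(\alpha)}$ as a functional on $Z$. The occupants of $D_u$ are distinct, because its slots lie in one forest. By Lemma~\ref{lem:count}, they can be chosen in at most $s^b(eb/w)^{b/2}$ ways.

In total there are $(s!)^t\ge(s/e)^{ts}$ choices of $\pi$. Since $w^b\ge n^{10}$, the conditional probability of $\mathcal B$ is at most
\[
 \bigl(16e^t\,n^6\,(eb/w)^b\bigr)^s\le n^{-3s}
\]
for large $n$. This completes the proof.
\end{proof}

\subsection{Geometric windows and spread kernels}

Starting from $a_0=0$, define
\[
 g_j=k+a_j/2,\qquad \ell_j=\lceil g_j/8\rceil,\qquad a_{j+1}=a_j+\ell_j .
\]
Let $J$ be the first index with $a_J\ge2n/3$. Put $V_j=\{a_j+1,\ldots,n\}$ for $j\le J$. For $j<J$, the $j$th \emph{window} is $W_j=V_j\setminus V_{j+1}$, of size $\ell_j\ge\kappa$. We have
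\[
 a_J\le\frac{2n}3+\frac18\Bigl(\frac n4+\frac n3\Bigr)+1\le\frac{3n}4,
\]
so $H\subseteq V_J$. Also $g_{j+1}=g_j+\ell_j/2\ge\frac{17}{16}g_j$ and $g_J\le n$. It follows that $\ell_j\ge\frac k8(\frac{17}{16})^j$ and $J\le17\ln(n/k)$.

For $j<J$, set
\[
 \Lambda_j=\ln\frac{\ell_j^2}{n\ln n},\qquad p_j=\frac{C_1\ln n}{\ell_j\Lambda_j}.
\]
By the choice of $C_0$,
\begin{equation}\label{eq:Lambda}
 \ln n\ge\Lambda_j\ge\ln\frac{k^2}{64n\ln n}+\frac j{10}\ge e^2C_1+\frac j{10}.
\end{equation}
Consequently,
\begin{equation}\label{eq:p}
 \frac{e^2p_jn}{\ell_j}=\frac{e^2C_1}{\Lambda_j}\,e^{-\Lambda_j}\le e^{-\Lambda_j},
\end{equation}
and in particular $p_j\le\ell_j/n\le1$.

For every $j<J$, join each vertex of $W_j$ to each vertex of $V_{j+1}$ with probability $p_j$, making all choices independently. Call the resulting graph $G_2$. The mean and the variance of $|E(G_2)|$ are at most $\sum_{j<J}p_j\ell_jn$, a quantity that is at least $n$. By Chebyshev's inequality, with high probability
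\begin{equation}\label{eq:G2}
 |E(G_2)|\le2C_1n\ln n\sum_{j<J}\frac1{\Lambda_j}.
\end{equation}

For a matrix $M$, an index $j<J$, and a set $R\subseteq W_j$, define
\[
 Z(M,j,R)=\{x\in\FF_2^{V_{j+1}}:(Mx)_u=0\text{ for all }u\in V_j\setminus R\}.
\]
Call $(j,R,S)$ \emph{admissible} if $R\subseteq W_j$, $|R|\ge\ell_j/4$, $S\subseteq V_{j+1}$, and $|S|\ge\delta n$. An admissible triple is \emph{bad} for $M$ if $S$ is $\ell_j$-spread for $Z(M,j,R)$ and $(Mx)_u=0$ for all $u\in R$ and $x\in Z(M,j,R)$.

\begin{proposition}\label{prop:spread}
Let $T''$ be a fixed tournament on $[n]$. With high probability, no decycling matrix of $T''+G_2$ has a bad triple.
\end{proposition}

\begin{proof}
There are at most $4^n$ admissible triples, since $R$ determines $j$. For a given triple, drop the subscript $j$ from $p_j,\ell_j,\Lambda_j$ and put $s=|S|$. The expected number of edges of $G_2$ between $R$ and $S$ is
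\[
 \mu=p|R|s\ge\frac{\delta p\ell n}4=\frac{24n\ln n}\Lambda\ge24n .
\]
By Chernoff's inequality, there are fewer than $\mu/2$ such edges with probability at most $e^{-\mu/8}\le e^{-3n}$. Hence, with high probability, every admissible triple has at least half of its expected number of edges.

Now fix an admissible triple, an order, and a diagonal, and let $M$ be the corresponding decycling matrix. Condition on $G_2$ outside the pairs between $R$ and $S$. This determines $Z=Z(M,j,R)$, whose definition uses no row or column indexed by $R$. We may assume that $S$ is $\ell$-spread for $Z$, and so $\ell\le s$.

For $u\in R$, let $X_u$ be the set of $G_2$-neighbours of $u$ in $S$. Row $u$ of $M$ vanishes on $Z$ exactly when $X_u$ belongs to a family $\calX_u$ of the kind considered in Lemma~\ref{lem:count}, and $\calX_u$ is determined by the conditioning. Any given value of $(X_u)_{u\in R}$ has probability at most $p^{\sum_u|X_u|}$.

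Take $z=\sqrt{p\ell/s}$. Then $p\le z\le1$, because $p\le\ell/n\le\ell/s\le1$. By \eqref{eq:gf} and \eqref{eq:p}, the probability that the triple is bad and $\sum_u|X_u|\ge\mu/2$ is at most
\[
 \Bigl(\frac pz\Bigr)^{\mu/2}\prod_{u\in R}\sum_{X\in\calX_u}z^{|X|}
 \le\Bigl(\frac{ps}\ell\Bigr)^{\mu/4}e^{\mu/2}
 \le\Bigl(\frac{e^2pn}\ell\Bigr)^{\mu/4}
 \le e^{-\Lambda\mu/4}\le n^{-6n}.
\]
There are at most $4^n\,n!\,2^n$ choices of triple, order, and diagonal, so a union bound finishes the proof.
\end{proof}

It remains to show that a large corank is detected by one of the two propositions.

\begin{lemma}\label{lem:window}
Let $M$ be a symmetric $n\times n$ matrix of corank at least $k$. If $\dim K_M[Y]<\kappa$ whenever $|Y|\le\delta n$, then $M$ has a bad triple.
\end{lemma}

\begin{proof}
Let $N_j\subseteq\FF_2^{V_j}$ be the kernel of the principal submatrix of $M$ on $V_j$, and put $\nu_j=\dim N_j$. Then $\nu_0\ge k=g_0$, whereas $\nu_J\le n/3<g_J$. Choose $j<J$ with $\nu_j\ge g_j$ and $\nu_{j+1}<g_{j+1}$, and write $\ell=\ell_j$. Thus
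\begin{equation}\label{eq:slow}
 \nu_{j+1}<\nu_j+\ell/2 .
\end{equation}

Let $f:N_{j+1}\to\FF_2^{W_j}$ send $x$ to the restriction of $Mx$ to $W_j$, and let $q$ be the rank of $f$. Write an element of $N_j$ as $y+x$, with $y\in\FF_2^{W_j}$ and $x\in\FF_2^{V_{j+1}}$. For $x'\in N_{j+1}$, symmetry gives
\[
 0=x'\cdot M(y+x)=y\cdot Mx'+x\cdot Mx'=y\cdot f(x').
\]
So $y$ lies in a fixed space of dimension $\ell-q$. The elements of $N_j$ with $y=0$ form $Z=\ker f$. Therefore
\begin{equation}\label{eq:step}
 \nu_j\le\ell-q+\dim Z=\nu_{j+1}+\ell-2q .
\end{equation}
From \eqref{eq:slow} and \eqref{eq:step} we obtain $q<3\ell/4$ and $\dim Z\ge g_j-\ell\ge2\ell$.

Choose $q$ coordinates of $f$ whose common kernel is $Z$, and let $R$ be the set of the other coordinates in $W_j$. Then $|R|>\ell/4$ and $Z=Z(M,j,R)$, and the rows indexed by $R$ vanish on $Z$.

Finally, $Z\subseteq K_M$ because $H\subseteq V_{j+1}$. Whenever $|Y|<\delta n$, we therefore have
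\[
 \dim Z[Y]<\kappa\le\ell\le\dim Z-\ell .
\]
Lemma~\ref{lem:greedy} gives a set $S\subseteq V_{j+1}$ of size at least $\delta n$ that is $\ell$-spread for $Z$. The triple $(j,R,S)$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $G_1$ and $G_2$ independently, and let $G$ be their symmetric difference. Conditional on $G_2$, apply Proposition~\ref{prop:small} with $T'=T_0+G_2$. Conditional on $G_1$, apply Proposition~\ref{prop:spread} with $T''=T_0+G_1$. With high probability both conclusions hold for $T_0+G$, and so does \eqref{eq:G2}. By Lemma~\ref{lem:window}, every decycling matrix of $T_0+G$ then has corank less than $k$. Hence $\inv(T_0+G)>n-k$ by \eqref{eq:tmr}.

By \eqref{eq:Lambda} and $J\le17\ln n$, we have $\sum_{j<J}1/\Lambda_j=O(\ln\ln n)$. If $k\ge n^{1/2+\eps}$ and $n$ is large, then \eqref{eq:Lambda} gives $\Lambda_j\ge\eps\ln n$, so the sum is at most $17\ln(n/k)/(\eps\ln n)$. Both bounds on $|E(G)|$ now follow from \eqref{eq:G1} and \eqref{eq:G2}.
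\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound on $\rev(n,r)$ is Theorem~\ref{thm:upper}. For $r<n/2$, the upper bounds follow from \eqref{eq:half} and $r\le n\ln\frac n{n-r}$. For $r\ge n/2$, apply Theorem~\ref{thm:lower} with $T_0=TT_n$, $k=(n-r)/2$, and $\eps/2$ in place of $\eps$. Since $\ln(n/k)\le2\ln\frac n{n-r}$, we may take $C=\max\{4C',2C_0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Theorem~\ref{thm:lower}, with $k=\eta n/3$ and $\eps=1/4$, gives a graph $G'$ with $m=O(n\ln(1/\eta))$ edges and $\inv(TT_n+G')>n-\eta n/3$. The set $X$ of vertices of degree greater than $6m/(\eta n)$ has size at most $\eta n/3$. Delete all edges meeting $X$ to obtain $G$. The two tournaments agree outside $X$, so \eqref{eq:delete} gives
\[
 \inv(TT_n+G)\ge\inv(TT_n+G')-2|X|\ge(1-\eta)n .
\]
The last assertion is Theorem~\ref{thm:upper}.
\end{proof}

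\begin{remark}
Two questions are not settled here. First, for $n-r=n^{1/2+o(1)}$ with $n-r\ge C\sqrt{n\ln n}$, our bounds on $\rev(n,r)$ differ by a factor $O(\ln\ln n)$. The loss comes from the smallest windows, where $\Lambda_j$ is much less than $\ln n$. Second, unlike $Q_n$, our tournaments are random. The proof does not give an explicit family with inversion number $n-o(n)$.
\end{remark}

\end{document}
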